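\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{prob*}{Problem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{On the sharpness of M\"oller's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cubature formula of degree $2n-1$ for a centrally symmetric integral in the plane has at least $n(n+1)/2+\lfloor n/2\rfloor$ nodes. We find all the degrees in which this bound of M\"oller is attained for three classical integrals: they are the odd degrees up to $11$ for the square, and up to $7$ for the disk and for the Gaussian weight.
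\end{abstract}

\maketitle

\section{Introduction}

Gauss showed that $n$ well chosen points of an interval suffice to integrate every polynomial of degree at most $2n-1$, and fewer points never do. In two variables the analogous lower bound is $n(n+1)/2$, but it is usually too small. In 1976 M\"oller proved in \cite{Moller} that a cubature formula of degree $2n-1$ for a centrally symmetric integral needs at least
$$M(n)=\frac{n(n+1)}2+\left\lfloor\frac n2\right\rfloor$$
nodes. For the product Chebyshev weight this bound is attained in infinitely many degrees, see \cite{MP}, and more weights with this property are described in \cite{XuSquare}. For the most familiar integrals, however, formulas with $M(n)$ nodes have been found only for small $n$.

\begin{prob*}
For which $n$ is M\"oller's bound attained by the area measure of the square, by the area measure of the disk, and by the Gaussian weight $e^{-x^2-y^2}$ on the plane?
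\end{prob*}

For all three integrals the bound is attained in degrees $1,3,5,7$, see \cite{Stroud}. For the square it is also attained in degree $9$, see \cite{Moller}, and in degree $11$, see \cite{CH}. From degree $13$ on the question has remained open, see \cite{XuSquare} and the table in \cite{RS}. Improving the lower bound is one of the two open problems which close the book \cite{XuBook}. For the disk and the Gaussian weight the degrees $4k+1\geq 9$ are excluded by \cite{VC} and \cite{CS}, while the degrees $4k+3$ are studied in \cite{HS} under an assumption on the number of circles containing the nodes. Asymptotic restrictions on positive formulas of large degree are studied in \cite{Huang}.

Here we solve the problem in every degree. We allow weights of either sign and nodes anywhere in $\RR^2$, and we assume no symmetry of the formula.

\begin{thm}\label{mainthm}
A cubature formula of degree $2n-1$ with $M(n)$ nodes exists
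\begin{enumerate}
\item for the square if and only if $n\leq 6$;
\item for the disk if and only if $n\leq 4$;
\item for the Gaussian weight if and only if $n\leq 4$.
\end{enumerate}
\end{thm}

In Corollary \ref{cor25} we deduce that, for the disk and for the Gaussian weight, the least number of nodes in degree $11$ is exactly $25$. For the square, Theorem \ref{square} replaces the term $\lfloor n/2\rfloor$ by $\lceil(2n-4)/3\rceil$. In degree $13$ this gives $32$ nodes, and a formula with $33$ is known; we do not decide between these two values.

For the square we use Sylvester's law of inertia. We attach to the integral a real quadratic form to which each node can contribute at most three positive squares, and we count its positive squares by means of the norms of the Legendre polynomials. The form is in the spirit of the vector bundle flattenings of \cite{LO}, and signatures of catalecticants have been used to bound real Waring ranks, for instance in \cite{BBO}. For the other two integrals we start from the classical matrix equations for formulas with $M(n)$ nodes, see \cite{Moller,Schmid}, which we derive from commuting operators as in \cite{DST}. The new step there is to compare two diagonal Hermitian forms having a common maximal isotropic subspace.

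\section{Preliminaries}

We fix the terminology and record two facts about quadratic forms.

\begin{nota}
We write $\Pi_m$ for the space of real polynomials in $x,y$ of degree at most $m$. A {\em formula of degree $2n-1$} for a measure $\mu$ is a functional
$$\Lambda(f)=\sum_{k=1}^N\lambda_kf(\xi_k),$$
with distinct nodes $\xi_k\in\RR^2$ and non-zero real weights $\lambda_k$, such that $\Lambda(f)=\int f\,d\mu$ for all $f\in\Pi_{2n-1}$. Note that $\dim\Pi_{n-1}=n(n+1)/2$.
\end{nota}

\begin{nota}
The {\em index} $\ind(\Phi)$ of a real quadratic form $\Phi$ is the largest dimension of a subspace on which $\Phi$ is positive definite.
\end{nota}

\begin{rem}\label{pullback}
The index is additive on orthogonal sums. It cannot increase under pull-back by a linear map, because the map is injective on any subspace where the pull-back is positive definite.
\end{rem}

\begin{lem}\label{hyper}
Let $s,t,c$ be disjoint sets of variables, with $t=(t_1,\dots,t_k)$ and $c=(c_1,\dots,c_k)$. If $\Phi=\Phi_0(s,t)+\sum c_it_i$ for a quadratic form $\Phi_0$, then
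$$\ind(\Phi)=k+\ind(\Phi_0(s,0)).$$
\end{lem}
\begin{proof}
Write $\Phi_0(s,t)=\Phi_0(s,0)+\sum t_i\ell_i(s,t)$ with $\ell_i$ linear, and take $c_i+\ell_i$ as a new variable in place of $c_i$. Then $\Phi$ is the orthogonal sum of $\Phi_0(s,0)$ and of $k$ forms of index one.
\end{proof}

\section{The disk and the plane}

In this section $\mu$ is given either by the weight $(1-x^2-y^2)^\alpha$ on the unit disk, with $\alpha>-1$, or by the Gaussian weight. We use complex polynomials and the coordinate $\zeta=x+\sqrt{-1}\,y$.

\begin{nota}
Let $P_{i,j}$ be the polynomial with leading form $\zeta^i\bar\zeta^j$ which is orthogonal to all polynomials of lower degree. We have $P_{j,i}=\overline{P_{i,j}}$. For $i\geq j$, the polynomial $P_{i,j}$ is $\zeta^{i-j}$ times a monic Jacobi or Laguerre polynomial in $|\zeta|^2$. The $P_{i,j}$ are mutually orthogonal, and the classical formulas for the norms give
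$$\|P_{i,j}\|^2=c_{i+j}A_iA_j,\qquad A_i=t(1)t(2)\cdots t(i),$$
where $c_{i+j}>0$ depends only on $i+j$, and $t(k)=k(k+\alpha)$ for the disk, $t(k)=k$ for the Gaussian weight.

Fix $n\geq 5$, let $r=\lfloor n/2\rfloor$ and $w_i=\|P_{i,n-i}\|^2$. For $0\leq i\leq n-1$ put
$$d_i=w_i-w_{i+1},\qquad \nu_i=\|P_{i,n-1-i}\|^{-2}.$$
Put $\delta_i=1/d_i$ if $d_i\neq0$, and $\delta_i=0$ otherwise. Finally, let $\nu_{-1}=\nu_n=\delta_{-1}=\delta_n=0$ and
$$\sigma_i=\nu_i-\nu_{i-1},\qquad \eta_i=\delta_i+\delta_{i-1}\qquad(0\leq i\leq n).$$
\end{nota}

\begin{lem}\label{numbers}
We have $d_i=0$ only for $2i=n-1$. Moreover $\sigma_{n-i}=-\sigma_i$, and $\sigma_r=\eta_r=0$ if $n$ is even. For the indices with $|n-2i|\geq2$ we have $\sigma_i\neq0$, and $\eta_i/\sigma_i$ is an injective function of $|n-2i|$.
\end{lem}
\begin{proof}
For a constant $C>0$ independent of $i$ we have
$$d_i=c_nA_iA_{n-1-i}\big(t(n-i)-t(i+1)\big)=C(n-1-2i)/\nu_i.$$
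Since $t(0)=0$, for $0\leq i\leq n$ we also have
$$\nu_i=\frac{t(n-i)}{c_{n-1}A_iA_{n-i}},\qquad \nu_{i-1}=\frac{t(i)}{c_{n-1}A_iA_{n-i}}.$$
These formulas prove all the claims except the last. With $u=n-2i$ and $|u|\geq2$ they give
$$C\frac{\eta_i}{\sigma_i}=\frac1{t(n-i)-t(i)}\left(\frac{t(n-i)}{u-1}+\frac{t(i)}{u+1}\right).$$
For the disk and for the Gaussian weight this equals, respectively,
$$\frac1{2(n+\alpha)}\left(1+\frac{(n+1)(n+1+2\alpha)}{u^2-1}\right)\qquad\mbox{and}\qquad\frac{n+1}{u^2-1}.$$
Both expressions are strictly decreasing in $|u|$.
\end{proof}

Assume now, by contradiction, that $\Lambda$ is a formula of degree $2n-1$ with $M(n)$ nodes.

\begin{nota}
On the complex functions on the nodes we consider the non-degenerate Hermitian form $\langle f,f'\rangle=\Lambda(f\bar f')$. The polynomials of degree at most $n-1$ embed isometrically in this space. Their orthogonal complement $E$ is non-degenerate of dimension $r$, and it contains the restrictions $g_i$ of the polynomials $P_{i,n-i}$. For $f\in E$ we write $f_i=\langle f,g_i\rangle$.
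\end{nota}

On polynomials of degree $2n$, the difference between $\Lambda$ and the integral depends only on the leading form. If $\tau_s$ is its value on $\zeta^{n+s}\bar\zeta^{n-s}$, then $\tau_{-s}=\bar\tau_s$ and
\begin{equation}\label{toeplitz}
\langle g_i,g_i\rangle=w_i+\tau_0,\qquad \langle g_i,g_j\rangle=\tau_{i-j}\quad(i\neq j).
\end{equation}

\begin{lem}\label{relations}
The $g_i$ span $E$, and for all $f,f'\in E$ we have
\begin{equation}\label{three}
\sum_{i=0}^n\sigma_if_i\bar f'_i=0,\qquad\sum_{i=0}^n\eta_if_i\bar f'_i=0,\qquad\sum_{i=0}^{n-1}\delta_if_i\bar f'_{i+1}=0.
\end{equation}
If $n$ is odd, then $g_r=g_{r+1}=0$. If $n$ is even, then the weights of $\Lambda$ are positive.
\end{lem}
\begin{proof}
Give $E\oplus E$ the form $\langle\ ,\ \rangle\oplus-\langle\ ,\ \rangle$. By \eqref{toeplitz} the vectors $(g_i,g_{i+1})$, $0\leq i\leq n-1$, are mutually orthogonal, with squares $d_i$. Exactly $2r$ of the $d_i$ are non-zero, so the corresponding vectors form a basis of $E\oplus E$. In particular the $g_i$ span $E$. If $n$ is odd, then $(g_r,g_{r+1})$ is orthogonal to this basis, hence it is zero. Expanding vectors of the form $(f,0)$ and $(0,f)$ in the basis, we get
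$$\sum\delta_if_i\bar f'_i=\langle f,f'\rangle,\qquad\sum\delta_if_{i+1}\bar f'_{i+1}=-\langle f,f'\rangle,\qquad\sum\delta_if_i\bar f'_{i+1}=0.$$
The last two relations in \eqref{three} follow.

Consider the map which sends $(f,f')\in E\oplus E$ to the component in $E$ of $\zeta f-\bar\zeta f'$. It kills every $(g_i,g_{i+1})$, because $\zeta P_{i,n-i}-\bar\zeta P_{i+1,n-1-i}$ has degree at most $n-1$. So the map is zero: for $f\in E$, both $\zeta f$ and $\bar\zeta f$ are restrictions of polynomials of degree at most $n-1$. Pairing them with the orthogonal polynomials, we find
\begin{equation}\label{mult}
\zeta f=\sum_{i=0}^{n-1}\nu_if_iP_{i,n-1-i},\qquad\bar\zeta f=\sum_{i=0}^{n-1}\nu_if_{i+1}P_{i,n-1-i}.
\end{equation}
The identity $\langle\zeta f,\zeta f'\rangle=\langle\bar\zeta f,\bar\zeta f'\rangle$ is now the first relation in \eqref{three}.

Let $n$ be even, and let $U$ be the space of odd polynomials of degree at most $n-1$. Then $U^\perp$ is the sum of $E$ and of the even polynomials of degree at most $n-2$. Multiplication by $x$ or $y$ maps $U$ to $U^\perp$, by parity, and maps $U^\perp$ to $U$, by \eqref{mult}. Hence it anticommutes with the isometry $S$ which equals $1$ on $U$ and $-1$ on $U^\perp$. If $\chi_k$ is the indicator function of $\xi_k$, it follows that $-\xi_k$ is a node and that $S\chi_k$ is supported there. Since $M(n)=2r(r+1)$ is even, the origin is not a node. Thus $\chi_k+S\chi_k$ is a non-zero vector of the positive definite space $U$. Its square is $2\lambda_k$, so $\lambda_k>0$.
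\end{proof}

\begin{lem}\label{moduli}
We have $|f_i|=|f_{n-i}|$ for all $f\in E$ and all $i$.
\end{lem}
\begin{proof}
We first choose a set $J$ of indices, stable under $i\mapsto n-i$, such that the image $R$ of the map $E\to\CC^J$, $f\mapsto(f_i)_{i\in J}$, has dimension $|J|/2$. Recall that $f$ is determined by $f_0,\dots,f_n$.

If $n$ is odd, we take $J=\{i:i\neq r,r+1\}$. If $n$ is even and $f$ is determined by the $f_i$ with $i\neq r$, we take $J=\{i:i\neq r\}$. In the remaining case $n$ is even and there is $f'\in E$ for which only $f'_r$ is non-zero. The third relation in \eqref{three} then gives $f_{r-1}=0$ for every $f$. So $g_{r-1}=0$ and $g_{r+1}=\bar g_{r-1}=0$. We take $J=\{i:|i-r|\geq2\}$, and $\dim R=r-1$.

In each case the statement is clear for $i\notin J$, and these indices do not contribute to the first two sums in \eqref{three}. The form $\sum_{i\in J}\sigma_if_i\bar f'_i$ is non-degenerate on $\CC^J$, and $R$ is isotropic of half dimension. Therefore $R$ equals its own orthogonal space. The second relation in \eqref{three} now shows that $R$ is stable under the diagonal matrix with entries $\eta_i/\sigma_i$. By Lemma \ref{numbers} the eigenspaces of this matrix are the coordinate planes with indices $\{i,n-i\}$. The projection of a vector of $R$ to such a plane lies in $R$, hence it is isotropic. This means that $\sigma_i(|f_i|^2-|f_{n-i}|^2)=0$.
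\end{proof}

\begin{prop}\label{disk}
If $n\geq5$, then $\mu$ has no formula of degree $2n-1$ with $M(n)$ nodes.
\end{prop}
\begin{proof}
We combine Lemma \ref{moduli} with \eqref{toeplitz}.

\noindent{\bf Case 1}: $n=2r+1$ with $r\geq2$. From $g_r=0$ we get $\tau_0=-w_r$ and $\tau_3=\langle g_{r+3},g_r\rangle=0$. Taking $f=g_{r-1}$ and $i=r-1$, we obtain $|w_{r-1}+\tau_0|=|\tau_3|=0$. Thus $d_{r-1}=0$, against Lemma \ref{numbers}.

\noindent{\bf Case 2}: $n=2r$ with $r\geq3$. Taking for $(f,i)$ the pairs $(g_{r-1},r-1)$, $(g_{r-1},r-3)$ and $(g_{r-2},r-2)$, we obtain
$$|w_{r-1}+\tau_0|=|\tau_2|=|\tau_4|=|w_{r-2}+\tau_0|.$$
The weights are positive, so all the numbers $w_i+\tau_0=\langle g_i,g_i\rangle$ are non-negative. Thus $d_{r-2}=0$, again against Lemma \ref{numbers}.
\end{proof}

\begin{cor}\label{cor25}
For the area measure of the disk and for the Gaussian weight, the least number of nodes of a formula of degree $11$ is $25$.
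\end{cor}
\begin{proof}
Since $M(6)=24$, M\"oller's bound and Proposition \ref{disk} give at least $25$ nodes. Formulas with $25$ nodes (not all inside the disk) are known, see \cite{HP} and the tables in \cite{CR}.
\end{proof}

\section{Cubature and the index of a quadratic form}

From now on $\mu$ is the area measure of $[-1,1]^2$ and $n\geq7$. We reduce the count of the nodes to the study of a quadratic form in $n-1$ variables.

\begin{nota}
Let $L_i$ be the monic Legendre polynomial of degree $i$, and let $w_i$ now denote the squared norm of $L_i(x)L_{n-i}(y)$. For real polynomials $u=\sum u_iz^i$ and $v=\sum v_iz^i$ of degree at most $n$ we set
$$[u]=\sum_{i=0}^nu_iL_i(x)L_{n-i}(y),\qquad D(u,v)=\int[u][v]\,d\mu=\sum_{i=0}^nw_iu_iv_i.$$
The polynomial $[u]$ is orthogonal to $\Pi_{n-1}$, and its part of degree $n$ is $y^nu(x/y)$. We also set
$$\rho_i=\frac{w_{i+1}}{w_i},\qquad e_i=1-\frac{\rho_i}{\rho_{i-1}},\qquad\kappa_i=w_ie_i=w_i-\frac{w_{i-1}w_{i+1}}{w_i}.$$
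Given $b=(b_0,\dots,b_{n-2})\in\RR^{n-1}$, define $p_n,p_{n-1},\dots,p_2$ by the backward recursion
\begin{equation}\label{rec}
p_n=0,\quad p_{n-1}=-w_{n-2}b_{n-2},\quad p_{i+2}=\rho_ip_i-\kappa_ib_{i-1}\quad(2\leq i\leq n-2),
\end{equation}
and let
\begin{equation}\label{psi}
\Psi(b)=\sum_{i=2}^{n-2}\kappa_i(b_{i-1}^2-b_{i-2}b_i)+\sum_{i=2}^{n-2}\frac{\kappa_ib_{i-1}p_i}{w_{i-1}}-b_0p_3.
\end{equation}
\end{nota}

\begin{prop}\label{index}
A formula of degree $2n-1$ with $N$ nodes satisfies
$$3N\geq3\cdot\frac{n(n+1)}2+n-1+\ind(\Psi).$$
\end{prop}
\begin{proof}
Consider the form $q(f)=f_1f_2-f_3f_4+f_5f_6$ on $\RR^6$. For polynomials $a,b,c\in\RR[z]$ of degree at most $n-2$, the vector
$$F=(a,\ z^2c,\ za+b,\ z^2b+zc,\ zb,\ z^2a+zb+c)$$
has entries of degree at most $n$, and $q(F)=0$ identically. Let $W$ be the space of the vectors $f=[F]+h$, where the bracket is applied to each entry and $h\in\Pi_{n-1}^6$. For $f\in W$ the part of degree $2n$ of $q(f)$ vanishes, and so
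$$\int q(f)\,d\mu=\sum_{k=1}^N\lambda_kq(f(\xi_k)).$$
Each form $\lambda_kq$ has index $3$, whatever the sign of $\lambda_k$. By Remark \ref{pullback} the left hand side has index at most $3N$ on $W$.

On the other hand, the left hand side is the orthogonal sum of $\int q(h)\,d\mu$, which has index $3\dim\Pi_{n-1}$, and of
$$\Phi(a,b,c)=D(a,z^2c)-D(za+b,z^2b+zc)+D(zb,z^2a+zb+c).$$
It remains to prove that $\ind(\Phi)=n-1+\ind(\Psi)$.

We agree that the coefficients $a_i,b_i$ are zero unless $0\leq i\leq n-2$. Expanding, we get $\Phi=\Phi_0+\sum_{i=0}^{n-2}c_it_i$, where
\begin{align*}
\Phi_0&=w_1b_0^2+\sum_{i=0}^{n-2}(a_i+b_{i+1})(w_{i+2}b_{i+1}-w_{i+1}b_{i-1}),\\
t_i&=w_{i+2}a_{i+2}+w_ib_{i-1}-w_{i+1}(a_i+b_{i+1}).
\end{align*}
The $t_i$ depend triangularly on the $a_i$, with non-zero diagonal entries, so $(b,t,c)$ is a system of coordinates. By Lemma \ref{hyper} it suffices to check that $\Phi_0=\Psi(b)$ when $t=0$.

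Assume that $t=0$. For $2\leq i\leq n$ put $p_i=w_ia_i-w_{i-1}b_{i-1}$. The equation $t_i=0$ reads
$$p_{i+2}=w_{i+1}a_i-w_ib_{i-1}.$$
For $i\geq2$ this is the recursion in \eqref{rec}, and the values of $p_n,p_{n-1}$ also agree with \eqref{rec}. For $i=1$ it gives $p_3=w_2a_1-w_1b_0$. In each product $(a_i+b_{i+1})w_{i+2}b_{i+1}$ of $\Phi_0$, replace $a_i+b_{i+1}$ by $(w_{i+2}a_{i+2}+w_ib_{i-1})/w_{i+1}$. After a shift of the indices we obtain
$$\Phi_0=w_1b_0^2-w_2a_1b_0+\sum_{i=2}^{n-2}\left(\frac{w_i^2}{w_{i-1}}-w_{i+1}\right)a_ib_{i-1}-\sum_{i=2}^{n-2}\kappa_ib_{i-2}b_i.$$
The first two terms add up to $-b_0p_3$, and
$$\left(\frac{w_i^2}{w_{i-1}}-w_{i+1}\right)a_i=\kappa_i\frac{w_ia_i}{w_{i-1}}=\kappa_i\left(b_{i-1}+\frac{p_i}{w_{i-1}}\right).$$
Hence $\Phi_0=\Psi(b)$.
\end{proof}

\begin{rem}\label{scale}
If all the $w_i$ are multiplied by the same positive constant, then so is $\Psi$. Thus we may rescale them when we compute $\ind(\Psi)$.
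\end{rem}

\section{Formulas for the square}

We will show that $\Psi$ is positive definite on a subspace of codimension two. First we need some information on the numbers $w_i$.

\begin{nota}
The squared norm of $L_j$ on $[-1,1]$ is $2\cdot4^{-j}\beta_j$, where
$$\beta_j=\prod_{k=1}^j\gamma_k,\qquad\gamma_k=\frac{4k^2}{4k^2-1}.$$
By Remark \ref{scale} we may take $w_i=\beta_i\beta_{n-i}/(\beta_1\beta_{n-1})$. We set
$$h_k=\frac1{k^2(2k+3)},\qquad m_i=\min(i,n-i),\qquad K=\frac{3\pi}8.$$
Note that $K^4<2$.
\end{nota}

\begin{rem}\label{wrem}
We have $\gamma_{k+1}/\gamma_k=1-h_k$ and $\rho_i=\gamma_{i+1}/\gamma_{n-i}$. Therefore
\begin{equation}\label{ei}
e_i=h_i+h_{n-i}-h_ih_{n-i}>0\qquad(1\leq i\leq n-1).
\end{equation}
So the $\rho_i$ decrease. They are at least $1$ for $2i\leq n-1$, and at most $1$ for $2i\geq n-1$. By Wallis' formula $\beta_i/\beta_1<K$, and hence
$$1\leq w_i<K\qquad(1\leq i\leq n-1).$$
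Finally $\prod_{k\geq2}(1-h_k)=1/\gamma_2=15/16$, so that $\sum_{k\geq2}h_k\leq\log(16/15)<1/15$. Since $(k+6)h_k=\frac1{2k^2}+\frac92h_k$, we get
\begin{equation}\label{series}
\sum_{k\geq2}(k+6)h_k<\frac12\left(\frac{\pi^2}6-1\right)+\frac3{10}<\frac58.
\end{equation}
\end{rem}

\begin{lem}\label{convex}
For $3\leq i\leq n-3$ we have $\kappa_i^2\leq(1-m_i^{-2})\kappa_{i-1}\kappa_{i+1}$.
\end{lem}
\begin{proof}
By \eqref{ei} we have $e_i=(n+1)h_ih_{n-i}Q_i$, where
$$Q_i=(n+1)(2n-1)-6i(n-i).$$
So $\kappa_i$ is a constant multiple of $u_iu_{n-i}Q_i$, with $u_k=\beta_kh_k$. A direct computation gives
$$Q_{i-1}Q_{i+1}=Q_i^2-12Q_i+12(n+1)^2\geq\left(1-\frac3{(n+1)^2}\right)Q_i^2\geq(1-m_i^{-2})Q_i^2,$$
where the last step uses $m_i\leq n/2$. For $k\geq2$ we have $h_k\leq4/(2k+3)^2$, and thus
$$\frac{u_{k-1}u_{k+1}}{u_k^2}=\frac{1-h_k}{(1-k^{-2})^2\,(1-4/(2k+3)^2)}\geq\frac1{(1-k^{-2})^2}>1.$$
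Applying this with $k=i$ and $k=n-i$, we obtain $\kappa_{i-1}\kappa_{i+1}/\kappa_i^2\geq(1-m_i^{-2})^{-1}$.
\end{proof}

\begin{prop}\label{positive}
The form $\Psi$ is positive definite on the subspace $b_0=b_{n-2}=0$. In particular $\ind(\Psi)\geq n-3$.
\end{prop}
\begin{proof}
Write $y_i=b_{i-1}$ for $2\leq i\leq n-2$; these are coordinates on the subspace. Note that $p_{n-1}=p_n=0$. We bound the two sums in \eqref{psi} separately.

By Lemma \ref{convex}, for $3\leq i\leq n-3$ we have
$$\kappa_i|y_{i-1}y_{i+1}|\leq\frac12\left(1-\frac1{2m_i^2}\right)(\kappa_{i-1}y_{i-1}^2+\kappa_{i+1}y_{i+1}^2).$$
Since $m_{k-1}+m_{k+1}\leq2m_k$, the first sum is at least
$$\sum_{k=2}^{n-2}\left(\frac1{4m_{k-1}^2}+\frac1{4m_{k+1}^2}\right)\kappa_ky_k^2\geq\sum_{k=2}^{n-2}\frac{\kappa_ky_k^2}{2m_k^2}.$$

Squaring the recursion \eqref{rec} gives $2\rho_ip_i\kappa_iy_i\geq\rho_i^2p_i^2-p_{i+2}^2$, that is
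$$\frac{\kappa_iy_ip_i}{w_{i-1}}\geq\frac{\rho_ip_i^2}{2w_{i-1}}-\frac{\rho_{i-1}p_{i+2}^2}{2w_{i+1}}.$$
We add these inequalities and use $\rho_2,\rho_3\geq1$ and $1\leq w_i<K$. The second sum in \eqref{psi} is then at least
$$\frac{p_2^2+p_3^2}{2K}-\frac12\sum_{i=4}^{n-2}(\rho_{i-3}-\rho_i)p_i^2.$$
Hence $\Psi\geq(G_2-H_2)+(G_3-H_3)$, where for $\epsilon=2,3$ we put
$$G_\epsilon=\frac{p_\epsilon^2}{2K}+\sum_{\substack{2\leq k\leq n-2\\ k\equiv\epsilon}}\frac{\kappa_ky_k^2}{2m_k^2},\qquad H_\epsilon=\frac12\sum_{\substack{4\leq i\leq n-2\\ i\equiv\epsilon}}(\rho_{i-3}-\rho_i)p_i^2,$$
and congruences are modulo $2$. As $G_2+G_3$ is positive definite, it is enough to show that $H_\epsilon\leq\frac57G_\epsilon$.

Let $4\leq i\leq n-2$ with $i\equiv\epsilon$. If $i\leq n/2$, we run the recursion upwards from $p_\epsilon$. The coefficients which appear are products of distinct numbers $\rho_k\geq1$ with $2\leq k\leq i-2$, so they are at most $w_{i-1}/w_1<K$. If $i>n/2$, we run it downwards from $p_{n-1}=p_n=0$. The coefficients are now products of distinct numbers $1/\rho_k\geq1$ with $i\leq k\leq n-2$, so they are at most $w_i/w_{n-1}<K$. In the two cases we get, respectively,
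$$|p_i|\leq K\Big(|p_\epsilon|+\sum_{\substack{2\leq k\leq i-2\\ k\equiv\epsilon}}\kappa_k|y_k|\Big),\qquad|p_i|\leq K\sum_{\substack{i\leq k\leq n-2\\ k\equiv\epsilon}}\kappa_k|y_k|.$$
The first sum has at most $(m_i-2)/2$ terms, and the second has at most $m_i/2$. By \eqref{ei} we have $\kappa_k\leq2Kh_{m_k}$, so that $2m_k^2\kappa_k\leq4K/7$. In both cases the Cauchy--Schwarz inequality yields
$$p_i^2\leq\frac{2K^3}7(m_i+5)G_\epsilon.$$

Now $\rho_{k-1}-\rho_k=\rho_{k-1}e_k\leq Ke_k$ for $2\leq k\leq n-2$, and therefore
$$H_\epsilon\leq\frac{K^4}7G_\epsilon\sum_{\substack{4\leq i\leq n-2\\ i\equiv\epsilon}}(m_i+5)(e_{i-2}+e_{i-1}+e_i).$$
A given $e_k$ occurs here at most for $i=k,k+2$, or else at most for $i=k+1$. So its coefficient is at most $2(m_k+6)$. By \eqref{ei} and \eqref{series} the sum is at most
$$2\sum_{k=2}^{n-2}(m_k+6)(h_k+h_{n-k})\leq4\sum_{k\geq2}(k+6)h_k<\frac52.$$
Since $K^4<2$, we conclude that $H_\epsilon\leq\frac57G_\epsilon$.
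\end{proof}

In degree $15$ we need one more positive square.

\begin{lem}\label{eight}
If $n=8$, then $\ind(\Psi)\geq6$.
\end{lem}
\begin{proof}
By \eqref{rec} and \eqref{psi}, $\Psi$ is the sum of a form in $b_1,b_3,b_5$ and of a form $\Psi'$ in $b_0,b_2,b_4,b_6$. The first is positive definite by Proposition \ref{positive}, so we must show that $\ind(\Psi')\geq3$. We have
$$\Psi'=\kappa_3b_2^2+\kappa_5b_4^2-\kappa_4b_2b_4-\kappa_6b_4b_6+\frac{\kappa_3b_2p_3}{w_2}+\frac{\kappa_5b_4p_5}{w_4}-b_0t,$$
where $t=p_3+\kappa_2b_2$. The $p_i$ do not involve $b_0$, and $b_6$ appears in $p_3$ with a non-zero coefficient. Thus $(b_0,b_2,b_4,t)$ are coordinates. By Lemma \ref{hyper} it suffices to prove that, for $t=0$, the form $\Psi'$ is positive definite in $b_2,b_4$.

Put $\theta=\rho_3\kappa_2+\kappa_3$. For $t=0$ the recursion gives
$$p_3=-\kappa_2b_2,\qquad p_5=-\theta b_2,\qquad w_6b_6=\rho_5\theta b_2+\kappa_5b_4,$$
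and hence
$$\Psi'=\kappa_3(1-e_2)b_2^2+\kappa_5(1-e_6)b_4^2-\left(\kappa_4+\theta\Big(\frac{\kappa_5}{w_4}+\rho_5e_6\Big)\right)b_2b_4.$$
Rescale so that $w_4=1$. Then
$$w_3=w_5=\frac{175}{176},\qquad e_2=e_6=\frac3{80},\qquad e_3=e_5=\frac1{65},\qquad e_4=\frac{351}{30976}.$$
The coefficients of $b_2^2$ and $b_4^2$ both exceed $0.014$. Since $\rho_3w_2\leq1$ and $\rho_5\leq1$, both $\theta$ and $\kappa_5+\rho_5e_6$ are at most $e_2+e_3<0.053$. So the coefficient of $b_2b_4$ has absolute value less than $e_4+0.053^2<0.015$, and the form is positive definite.
\end{proof}

\begin{thm}\label{square}
Let $n\geq7$. A formula of degree $2n-1$ for the square has at least
$$\frac{n(n+1)}2+\left\lceil\frac{2n-4}3\right\rceil$$
nodes. For $n=8$ it has at least $41$ nodes.
\end{thm}
\begin{proof}
The first claim follows from Propositions \ref{index} and \ref{positive}. For $n=8$, Proposition \ref{index} and Lemma \ref{eight} give $3N\geq108+7+6=121$.
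\end{proof}

We can now prove the result stated in the introduction.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Formulas of degrees $1,3,5,7$ with $1,4,7,12$ nodes are listed in \cite{Stroud} for all three integrals. For the square, a formula of degree $9$ with $17$ nodes is given in \cite{Moller}, and one of degree $11$ with $24$ nodes in \cite{CH}.

For the disk and the Gaussian weight, Proposition \ref{disk} excludes every $n\geq5$. For the square we use Theorem \ref{square}. We have $(2n-4)/3>\lfloor n/2\rfloor$ for $n=7$ and for all $n\geq9$, while for $n=8$ we have $41>M(8)=40$.
\end{proof}

\end{document}
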